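# The resolution limit of non-adaptive search for a target with piecewise constant velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Hero bounded the resolution with which $n$ noisy non-adaptive queries can recover a trajectory made of $B$ linear pieces. Their bounds agree to first order only for vanishing speed and one choice of piece lengths. They agree to second order only for $B=1$ and speed $o(n^{-1/2})$.

We determine the logarithm of the optimal resolution to within $O(\sqrt n)$ for every $B$, all proportions of the piece lengths, every fixed speed and every query-dependent channel. For query-independent noise we determine it to within $O(\log n)$. We also show that, under query-dependent noise, a small maximal speed $v$ produces an additional term of order $1/v$. This corrects the earlier converse.

## 1. The problem and previous work

### Model

Fix $d,B\ge1$, $\varepsilon\in(0,1)$ and $\alpha,\gamma>0$. Let $0=n_0<\dots<n_B=n$ be known integers, called *knots*. *Slot* $j$ is $\{n_{j-1}+1,\dots,n_j\}$ and has length $N_j$. Let $v$ be the maximal speed. Throughout,
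$$N_j\ge\alpha n,\qquad n^{-\gamma}\le v\le 1 .$$

Let $\Lambda(u)=\operatorname{dist}(u,2\mathbb Z)$, applied to each coordinate. A *trajectory* is a sequence $x_t=\Lambda(z_t)\in[0,1]^d$, $t=0,\dots,n$, where $z$ is continuous and is affine between knots with slopes in $[-v,v]^d$. These are the reflected trajectories of [1]. Slopes matter only modulo 2, so $v=1$ allows all velocities.

At time $t\in\{1,\dots,n\}$ we query a measurable set $A_t$ of volume $q_t$. The answer $X_t=\mathbf 1\{x_t\in A_t\}$ passes through a memoryless channel $W_{q_t}$, giving $Y_t$. The output space is arbitrary. All queries are chosen in advance. The decoder *succeeds* if its trajectory $\hat x$ satisfies $\max_t\|\hat x_t-x_t\|_\infty\le\delta$.

As in [2], the queries may be drawn at random, and the error probability must be at most $\varepsilon$ for every trajectory. Let $\delta^*$ be the infimum of the achievable $\delta$, and put
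$$L^*=d\log(1/\delta^*).$$

**Randomization.** The definition in [1] is phrased for one deterministic query list. Its achievability proof, however, bounds the error of each trajectory averaged over random queries, and its converse is argued under the uniform prior. Both arguments therefore concern $L^*$.

Our achievability results give, by averaging, a deterministic procedure for each prior. Our converses in Theorems 2 and 3 hold under the uniform prior, and so apply to either reading. Theorem 5 treats a single deterministic list serving all trajectories.

### Channel quantities

For $X\sim\mathrm{Bern}(\lambda)$ sent through $W_q$, let $Q_{\lambda,q}$ be the output law and
$$\imath_{\lambda,q}(X;Y)=\log\frac{dW_q(\cdot|X)}{dQ_{\lambda,q}}(Y).$$
Write $I(\lambda,q)$ and $V(\lambda,q)$ for its mean and variance, and let $U(\lambda,q)=\mathbb E\operatorname{Var}(\imath_{\lambda,q}\mid X)$.

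Assume that $C=\max_q I(q,q)>0$ is attained at $p$, and that $V:=V(p,p)>0$. Put $U=U(p,p)$ and
$$\Delta=\partial_\lambda I(p,p)=\mathbb E[\imath_{p,p}\mid X=1]-\mathbb E[\imath_{p,p}\mid X=0].$$
Then $V=U+p(1-p)\Delta^2$.

For query-independent noise, $\Delta=0$. For a binary symmetric channel (BSC) whose crossover probability is below $1/2$ and has positive derivative in $q$, we have $\Delta=-\partial_qI(p,p)>0$.

The letters $K$ and $c$ denote positive constants that may change from line to line. They depend only on the channel and on $d,B,\varepsilon,\alpha,\gamma$. We always take $n$ large.

### Previous results

For a unique maximizer $p$, with $p_*=\min(p,1-p)$, Theorem 4 of [1] states
$$L^*\ge\max_{\sum\varepsilon_j\le\varepsilon}\ \min_j\frac{N_jC+\sqrt{N_jV}\,\Phi^{-1}(\varepsilon_j)-2N_jv\log(1/p_*)}{1+\mathbf 1\{j=1\}}-O(\log n),\tag{1}$$
$$(B+1)L^*\le nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+O(\log n).\tag{2}$$
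The authors decode slot by slot and leave joint decoding open. See also their monograph [5].

Kaspi, Shayevitz and Javidi [2] introduced the case $d=B=1$ on a circle. Their bounds have a gap that closes as $v\to0$.

For $B=1$, achievability without a speed penalty has been stated before. The conference paper [3] derives it from the claim that distant trajectories meet at most once. That claim fails when two velocities on the circle differ by $1/2$. Theorem 1 of [4], a paper on several targets, has the form of a union bound over independent codewords, with no term for wrong trajectories that share cells with the true one. The proof below accounts for all intersections. I know of no work that closes the gap between (1) and (2) for general slot lengths.

## 2. Results

For $0\le a<b\le B$, put
$$\kappa(a,b)=b-a-1+\mathbf 1\{a=0\}+\mathbf 1\{b=B\}.$$
This counts the knots all of whose adjacent slots lie in $\{a+1,\dots,b\}$. Call them the *free knots* of the window $(a,b)$. Define
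$$\Psi(s_1,\dots,s_B)=\min_{\kappa(a,b)\ge1}\frac{s_{a+1}+\dots+s_b}{\kappa(a,b)},\qquad \rho=\Psi(N_1,\dots,N_B).$$
Let $G_j\sim\mathcal N(N_jC,N_jV)$ be independent, and let $L_\varepsilon$ be the $\varepsilon$-quantile of $\Psi(G)$. Then $L_\varepsilon=C\rho+O(\sqrt n)$.

**Theorem 1 (achievability).** For every channel, $L^*\ge L_\varepsilon-K\log n$.

**Theorem 2 (converse).** For every channel, $L^*\le C\rho+K(\sqrt n+1/v)$.

Thus, for every fixed speed, and more generally for $v\ge n^{-1/2}$,
$$\boxed{\,d\log\frac1{\delta^*}=C\min_{\kappa(a,b)\ge1}\frac{n_b-n_a}{\kappa(a,b)}+O(\sqrt n).\,}$$

**Theorem 3 (second order).**

(a) If the noise is query-independent, then $L^*=L_\varepsilon+O(\log n)$.

(b) Suppose that $I,U,V$ are continuous on $(0,1)^2$, the maximizer $p$ is unique, $U>0$, and $v\sqrt n\to\infty$. Let $G'_j\sim\mathcal N(N_jC,N_jU)$ be independent. Let $\bar L_\varepsilon$ be the supremum of the $\varepsilon$-quantile of $\Psi(G'+\xi)$ over random vectors $\xi$ independent of $G'$ with
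$$\mathbb E\xi_j=0,\qquad \operatorname{Var}\xi_j\le N_j(V-U).$$
Then $L^*\le\bar L_{\varepsilon'}+o(\sqrt n)$ for every fixed $\varepsilon'\in(\varepsilon,1)$.

In particular, if $\Delta=0$, then $L^*=L_\varepsilon+o(\sqrt n)$. For any $\Delta$ and all sufficiently small $\varepsilon$, $C\rho-L^*=\Theta(\sqrt n)$.

**Theorem 4 (slow targets).** If $\Delta\ne0$, then
$$L^*\ge C\rho+c\min(n,1/v)-K\sqrt n.$$
Consequently, $L^*=C\rho+\Theta(1/v)$ when $1/n\le v=o(n^{-1/2})$. Also, $L^*=C\rho+o(n)$ if and only if $nv\to\infty$.

Let $L^{\det}\le L^*$ be the optimum when one deterministic query list must serve all trajectories.

**Theorem 5 (deterministic queries).**

(a) For a query-independent BSC or Gaussian channel with $12C\rho\le\min_jN_j$, we have $L^{\det}=L_\varepsilon+O(\log n)$.

(b) Let $B=1$ and $\varepsilon>1/2$. Suppose the output alphabet is finite, the transition probabilities are positive and continuous on $[0,1]$, and $p$ is unique. Then
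$$2L^{\det}\le nC+\sqrt{nU}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).$$
This holds even if the error bound is required only for almost every trajectory.

### Comparison with (1) and (2)

*Theorem 1 implies (1), without its speed penalty.* If $L\ge0$, $G_1\ge2L$ and $G_j\ge L$ for $j\ge2$, then $\Psi(G)\ge L$. Now apply a union bound.

*The gain is of first order.* For equal slots, $(0,B)$ is the only minimizing window, so
$$L_\varepsilon=\frac{nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)}{B+1}+o(1).$$
The leading term of (1) is at most $nC/(2B)$. For $(N_1,N_2)=(0.1n,0.9n)$, the leading term of (1) is at most $0.05nC$ and (2) gives $nC/3$. The true value is $0.1nC$.

*The earlier theorem needs correction when $\Delta\neq0$.* For $B=1$ and $v=n^{-3/4}$, Theorem 4 contradicts (2), even for deterministic queries under the uniform prior. The proof of (2) treats the answers $X_t$ as independent, which they need not be.

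If instead one deterministic list must serve all priors, Theorem 5(b) contradicts (1), because $U<V$. A BSC with crossover probability $0.1+\eta q$, for small $\eta>0$, satisfies the hypotheses of both counterexamples.

Random cell labels and the counting of quantized trajectories come from [2]. The change-of-measure converse and the use of several reference output laws are standard in channel coding [6, 7].

## 3. Three lemmas

**Lemma 1.** For any binary-input channel (we omit $q$), $\mathbb E\,\imath_\lambda^4$ is bounded by an absolute constant. For $\mu\in(0,1)$,
$$I(\lambda)\le I(\mu)+I'(\mu)(\lambda-\mu)-2I(\mu)^2(\lambda-\mu)^2.\tag{3}$$

*Proof.* The moment bound follows from $\imath_\lambda\le\log(1/P_X(X))$ and $\mathbb Ee^{-\imath_\lambda}\le1$.

For (3), use the identity
$$I(\lambda)=I(\mu)+I'(\mu)(\lambda-\mu)-D(Q_\lambda\|Q_\mu).$$
Let $\tau$ be the total variation distance between $W(\cdot|0)$ and $W(\cdot|1)$. Pinsker's inequality gives $D(Q_\lambda\|Q_\mu)\ge2\tau^2(\lambda-\mu)^2$. The channel is a degraded version of an erasure channel with erasure probability $1-\tau$, so $I(\mu)\le\tau$. ∎

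The function $\Psi$ is concave and nondecreasing in each coordinate. For $u\ge0$,
$$\Psi(s)+u/2\le\Psi(s+u\mathbf 1)\le\Psi(s)+2u.\tag{4}$$
Put $F(L)=\mathbb P(\Psi(G)\le L)$, a continuous function.

**Lemma 2.**

(a) For $0\le u\le\sqrt n$, we have $F(L_\varepsilon-u)\le\varepsilon-cu/\sqrt n$ and $F(L_\varepsilon+u)\ge\varepsilon+cu/\sqrt n$.

(b) Let $R$ and $R'$ each have independent coordinates, with $\mathbb P(R_j\le r)\ge\mathbb P(R'_j\le r)-\eta$ for all $j,r$. Then $\mathbb P(\Psi(R)\le L)\ge\mathbb P(\Psi(R')\le L)-B\eta$.

*Proof.* (a) The set $\{(s,L):\Psi(s)\ge L\}$ is convex, and marginals of log-concave functions are log-concave [8]. Hence $\log(1-F)$ is concave. By (4), $F(L_\varepsilon-K\sqrt n)\le\varepsilon/2$ for some $K\ge1$. Compare $\log(1-F)$ with its secant line through $L_\varepsilon-K\sqrt n$ and $L_\varepsilon$.

(b) Replace one coordinate at a time. With the others fixed, $\{s_j:\Psi(s)\le L\}$ is a closed lower half-line, the empty set or $\mathbb R$. ∎

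Partition the cube into $M^d$ cells of side $1/M$. The *path* of a trajectory is its sequence of cells. Its *segment* in slot $j$ is the restriction to $n_{j-1}\le t\le n_j$. Two paths *meet* at $t$ if their cells agree at that time.

Paths can meet linearly often. The next lemma shows that only polynomially many segments meet a given segment more than once, however large $M$ is.

**Lemma 3.**

(a) At most $Kn^{5d}$ segments in a given slot have prescribed cells at two given distinct times.

(b) If two trajectories meet at four consecutive times of slot $j$, they are within $3n/M$ of each other at every integer time in $[n_{j-1},n_j]$.

*Proof.* It suffices to treat one coordinate.

(a) Let the times be $t_1<t_2$. Replacing $z$ by $\pm z+2k$, assume $z_{t_1}=x_{t_1}$. Then $z_{t_2}\in[-n,n+1]$, so it lies in one of $2n+1$ intervals of length $1/M$.

For each choice, $(z_{t_1},z_{t_2})$ lies in a square of side $1/M$. On this square, each $z_t$ is an affine function whose range has length at most $(2n+1)/M$. The cell of $\Lambda(z_t)$ is determined by comparing $z_t$ with the $O(n)$ points of $M^{-1}\mathbb Z$ in that range. The segment is therefore constant on each face of an arrangement of $O(n^2)$ lines. Such an arrangement has $O(n^4)$ faces of all dimensions.

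(b) At a meeting time $t$, there is a sign $\sigma_t$ such that $z'_t-\sigma_tz_t$ is within $1/M$ of $2\mathbb Z$. Suppose two meeting times $t_1<t_2$ have the same sign $\sigma$. Since $z'-\sigma z$ is affine, there are integers $k,k'$ such that, throughout $[n_{j-1},n_j]$,
$$\Big|z'_t-\sigma z_t-2k-2k'\frac{t-t_1}{t_2-t_1}\Big|\le\frac{2n+1}{M}.$$
Thus $|x'_t-x_t|\le3n/M$ whenever $t_2-t_1$ divides $t-t_1$.

If two adjacent times have the same sign, we are done. Otherwise the four signs alternate, and the two pairs at distance 2 cover both parities of $t$. ∎

## 4. Achievability

### An ideal experiment

Let $\lambda_1,\dots,\lambda_n$ lie in a fixed finite subset of $(0,1)$. At time $t$, give each cell $u$ an independent label $\omega_t(u)\sim\mathrm{Bern}(\lambda_t)$. Let $w^0$ be the true path. In the ideal experiment, $Y_t$ is the output of $W_p$ with input $\omega_t(w^0_t)$.

Define
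$$s_j(w)=\sum_{t\in\text{slot }j}\imath_{\lambda_t,p}(\omega_t(w_t);Y_t),\qquad S_j=s_j(w^0).$$
The decoder outputs a trajectory whose path maximizes $\sum_js_j(w)$.

Say that $w$ *wins* if $\sum_js_j(w)\ge\sum_jS_j$. Call $w$ *far* if some slot contains no four consecutive meetings with $w^0$. By Lemma 3(b), the decoder has resolution $3n/M$ unless a far path wins. Let
$$\mathcal E=\Big\{\Psi(S)>d\log M+K_1\log n,\ \ \min_jS_j>K_1\log n\Big\}.$$

**Lemma 4.** If the constant $K_1$ is large enough, then for every $M$ and $w^0$,
$$\mathbb P(\mathcal E\text{ and some far path wins})\le K/n.$$

*Proof.* Let $J(w)$ be the set of slots in which $w$ meets $w^0$ at most once. For a set $J$ of slots, let $\kappa(J)$ be the sum of $\kappa(a,b)$ over its maximal runs $\{a+1,\dots,b\}$. We claim that
$$\#\{w:J(w)=J\}\le n^KM^{d\kappa(J)}.\tag{5}$$
By Lemma 3(a), each slot outside $J$ has at most $n^K$ possible segments. These segments fix the cells at all but $\kappa(J)$ knots. Choose the cells at the remaining knots and apply Lemma 3(a) to each slot in $J$. This proves (5).

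Suppose $J=J(w)\ne\emptyset$. On $\mathcal E$ we have $\sum_{j\in J}S_j\ge\kappa(J)d\log M+K_1\log n$. Hence
$$\mathbf 1\{\mathcal E,\ w\text{ wins}\}\le n^{-K_1}M^{-d\kappa(J)}\prod_{j\in J}e^{s_j(w)}\prod_{j\notin J}e^{s_j(w)-S_j}.\tag{6}$$
The products split into independent factors, one for each time.

- In a slot of $J$, a time without a meeting gives a factor of mean 1, because the label is independent of $Y_t$.
- In a slot of $J$, the possible single meeting gives a factor at most $K$.
- Outside $J$, each factor is a likelihood ratio against the true input. Its mean is at most 1, whatever the labels.

By (5) and (6), all paths with $J(w)\neq\emptyset$ contribute at most $1/n$ when $K_1$ is large.

There are at most $n^K$ paths with $J(w)=\emptyset$. A far one differs from $w^0$ at $\lfloor\alpha n/4\rfloor$ or more times. At each such time, the square root of the likelihood ratio has mean at most
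$$1-2\lambda_t(1-\lambda_t)(1-\beta),\qquad \beta=\int\sqrt{dW_p(\cdot|0)\,dW_p(\cdot|1)}<1.$$
By Markov's inequality, each such path wins with probability at most $e^{-cn}$. ∎

### Making the query volumes exactly $p$

Suppose a proposed query $A'$ has $|A'|>p$. The function
$$h(x)=\frac{|\{y\in A':y_1\le x_1\}|}{|A'|}$$
maps the uniform law on $A'$ to the uniform law on $[0,1]$. Draw $\theta$ uniformly from $[0,1]$ and delete the points with $(h(x)+\theta)\bmod1<1-p/|A'|$. If $|A'|<p$, shrink the complement to volume $1-p$ in the same way.

The resulting set has volume exactly $p$. Any fixed point changes membership with probability at most $\big||A'|-p\big|/p_*$.

In both applications below, $\mathbb E\big||A'_t|-p\big|\le M^{-d/2}$ and $M$ is exponentially large. The adjustment therefore changes an answer along the true trajectory with exponentially small probability. No continuity of $W_q$ is needed.

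### Proof of Theorem 1

Take $\lambda_t=p$. Let $A'_t$ be the union of the cells labelled 1, and adjust its volume. The real and ideal experiments can then be coupled to agree except with exponentially small probability.

Take the largest $M$ with $d\log M\le L_\varepsilon-(K_1+1)\log n$. It is exponentially large because $\rho\ge\alpha n/2$.

The $S_j$ are independent sums of i.i.d. variables with mean $C$ and variance $V$. The Berry–Esseen theorem and Lemma 2 give
$$\mathbb P(\mathcal E^c)\le F(L_\varepsilon-\log n)+\frac K{\sqrt n}\le\varepsilon-\frac{c\log n}{\sqrt n}.\tag{7}$$
By Lemma 4, resolution $3n/M$ is achieved with error at most $\varepsilon$ for every trajectory. ∎

### Proof of Theorem 4

Put $\sigma=0$ if $\Delta>0$ and $\sigma=1$ if $\Delta<0$. Fix $\eta\in(0,\varepsilon/(6B))$ so small that
$$\lambda=\frac{p-\sigma\eta}{1-\eta}\in(0,1)\qquad\text{and}\qquad I(\lambda,p)>C.$$
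Let $T=\lfloor\eta\min(\alpha n,1/v)\rfloor$. Use $\lambda_t=\lambda$ at the first $T$ times of each slot, and $\lambda_t=p$ at all other times.

Choose a uniformly random arc of length $\eta$ in $[0,1]$, viewed as a circle. Let $H$ be the set of points whose first coordinate lies in this arc. At the $BT$ special times, the indicator of $A'_t$ equals $\sigma$ on $H$ and equals the cell label elsewhere. Its volume has mean $\sigma\eta+(1-\eta)\lambda=p$ and variance at most $M^{-d}$. At other times use the labels alone. Adjust all volumes to $p$.

During the special times of one slot, the target's first coordinate stays in an interval of length $\eta$. So it visits $H$ at a special time with probability at most $2B\eta\le\varepsilon/3$. Apart from this event and the volume adjustment, we have the ideal experiment.

Now $\mathbb ES_j=N_jC+T(I(\lambda,p)-C)$ and $\operatorname{Var}S_j\le Kn$. By Chebyshev's inequality and (4), $\mathbb P(\mathcal E^c)\le\varepsilon/3$ for some $M$ with $d\log M\ge C\rho+cT-K\sqrt n$. Lemma 4 proves the lower bound. The remaining statements follow from Theorem 2. ∎

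## 5. Converses

Let $\mathbb T=(\mathbb R/2\mathbb Z)^d$. Use the uniform prior: $z_0$ is uniform on $\mathbb T$, the $B$ slopes are uniform on $[-v,v]^d$, and all are independent. Every $x_t$ is then uniform on the cube.

Any admissible randomized procedure has a deterministic realization with average error at most $\varepsilon$. Fix one, with resolution $\delta$, and put $\ell=d\log(1/\delta)$. All estimates below are uniform in the queries.

### Two tools

**Lemma 5.** Assign to each trajectory $x$ and slot $j$ a probability law $Q_j^x$ for the responses in that slot. Suppose it takes at most $n^{K}$ values as $x$ varies, and dominates the true response law for almost every $x$. Let $R_j$ be the log-likelihood ratio of the true law against $Q_j^x$. Then, for some constant $K_2$,
$$\mathbb P\big(\text{success},\ \Psi(R)\le\ell-K_2\log n\big)\le n^{-2}.$$
In particular,
$$\mathbb P\big(\Psi(R)\le\ell-K_2\log n\big)\le\varepsilon+n^{-2}.\tag{8}$$

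*Proof.* Put $L=\ell-K_2\log n$. Fix a window with $\kappa=\kappa(a,b)\ge1$, and one of the polynomially many possible tuples $(Q_j)_{a<j\le b}$. Let $\tilde{\mathbb P}$ be the law under which the responses in the window are drawn from $\prod Q_j$, independently of everything else.

Consider the event that this tuple is assigned, the decoder succeeds, and $\sum_{a<j\le b}R_j\le\kappa L$. By change of measure, it has probability at most $e^{\kappa L}\,\tilde{\mathbb P}(\text{success})$.

Success requires accuracy $\delta$ at the $\kappa$ free knots. Each increment $z_{n_j}-z_{n_{j-1}}$ has density at most $(1+1/v)^d$ relative to the uniform law on $\mathbb T$. At the cost of a factor $(1+1/v)^{dB}\le n^K$, we may therefore take the increments in the window to be uniform.

Then $z_{n_a},\dots,z_{n_b}$ are independent uniform points of $\mathbb T$, independent of the slopes outside the window. The responses outside the window depend on the trajectory only through those slopes, through $z_{n_a}$ if $a>0$, and through $z_{n_b}$ if $b<B$. So the positions at the free knots are independent of the decoder's output. This gives
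$$\tilde{\mathbb P}(\text{success})\le n^K(2\delta)^{d\kappa}.$$
Sum over tuples and windows, and take $K_2$ large. ∎

The next lemma replaces the assumption that the answers are independent.

**Lemma 6.** Let $g_t\in L^2([0,1]^d)$, where $t$ ranges over one slot.

(a) We have $\operatorname{Var}\sum_tg_t(x_t)\le(1+1/v)\sum_t\operatorname{Var}g_t(x_t)$.

(b) If each $g_t$ has mean zero on every cell of side $1/m$, the factor $1+1/v$ can be replaced by $1+K/(mv)$.

*Proof.* Center the functions and expand $g_t(\Lambda(z))=\sum_{k\in\mathbb Z^d\setminus\{0\}}\hat g_t(k)e^{i\pi k\cdot z}$. Within the slot, $z_t=z+tu$, where $z$ is uniform on $\mathbb T$ and independent of the slope $u$. Thus the variance equals
$$\sum_{k\ne0}\mathbb E\Big|\sum_t\hat g_t(k)e^{i\pi t\,k\cdot u}\Big|^2.$$

One summand of $k\cdot u$ is uniform on an interval of length $2\|k\|_\infty v$. Hence $k\cdot u$ modulo 2 has density at most $1+1/(\|k\|_\infty v)$ relative to the uniform law. Parseval's identity bounds the variance by
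$$\sum_t\sum_{k\ne0}\Big(1+\frac1{\|k\|_\infty v}\Big)|\hat g_t(k)|^2.$$
This proves (a).

For (b), put $g=g_t\circ\Lambda$, and let $h$ have Fourier coefficients $\hat g(k)/\|k\|_\infty$. Then $\|\nabla h\|_2\le K\|g\|_2$. The function $g$ has mean zero on each grid cell of $\mathbb T$. The Poincaré inequality on these cells gives
$$\sum_{k\neq0}\frac{|\hat g(k)|^2}{\|k\|_\infty}=\langle g,h\rangle\le\frac Km\|g\|_2\|\nabla h\|_2\le\frac Km\|g\|_2^2.\qquad∎$$

### Proof of Theorem 2

Use cells of side $1/m$, where $m=n\lceil1/v\rceil$. Let $\lambda_t$ be the fraction of the cell containing $x_t$ that is covered by $A_t$. Then $\mathbb E\lambda_t=q_t$. Given that cell, $X_t\sim\mathrm{Bern}(\lambda_t)$.

Take $Q_j^x=\prod_{t\in\text{slot }j}Q_{\lambda_t,q_t}$. By Lemma 3(a), it takes at most $Km^{2d}n^{5d}\le n^K$ values. Write $\imath_t=\imath_{\lambda_t,q_t}(X_t;Y_t)=\phi_t+g_t+e_t$, where
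$$\phi_t=I(\lambda_t,q_t),\qquad g_t=\mathbb E[\imath_t\mid x]-\phi_t,\qquad e_t=\imath_t-\mathbb E[\imath_t\mid x].$$
All three terms have bounded fourth moments, by Lemma 1.

The term $g_t$ is a function of $x_t$ with mean zero on each cell. Given $x$, the $e_t$ are independent and centered. By Lemma 6(b) and conditional independence, the slot sums of $g_t$ and of $e_t$ have mean zero and variance $O(n)$.

Concavity gives $\mathbb E\phi_t\le I(q_t,q_t)\le C$. We claim that
$$\operatorname{Var}\phi_t\le K(C-\mathbb E\phi_t).\tag{9}$$
If $I(q_t,q_t)\le C/2$, this follows from $0\le\phi_t\le\log2$.

Otherwise $q_t$ is bounded away from 0 and 1. Since $I(\cdot,q_t)$ is concave and bounded, $|\phi_t-I(q_t,q_t)|\le K|\lambda_t-q_t|$. Moreover, (3) gives
$$C-\mathbb E\phi_t\ge C-I(q_t,q_t)+\tfrac12C^2\,\mathbb E(\lambda_t-q_t)^2.\tag{10}$$
Together these prove (9).

Put $D_j=\sum_{t\in\text{slot }j}(C-\mathbb E\phi_t)\ge0$. By (9) and Lemma 6(a), the slot sum of $\phi_t$ has variance at most $KD_j/v$. So, with probability at least $1-\eta$,
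$$\sum_{t\in\text{slot }j}\phi_t\le N_jC-D_j+\sqrt{\frac{KD_j}{v\eta}}\le N_jC-\frac{D_j}2+\frac K{v\eta}.\tag{11}$$

Take $\eta$ to be a small constant and apply Chebyshev's inequality to the other two sums. With probability at least $(1+\varepsilon)/2$, every $R_j$ is at most $N_jC+K(\sqrt n+1/v)$. Now (4) and (8) prove the theorem. ∎

### Proof of Theorem 3(a)

Only the converse remains. Let $\lambda$ be the fraction of ones among the answers in slot $j$, and take $Q_j^x=Q_\lambda^{\otimes N_j}$. It takes at most $n+1$ values.

Given $x$, the $R_j$ are independent. Each is a sum of independent terms, with total mean $N_jI(\lambda)$, total variance $N_jU(\lambda)$ and total third absolute moment $O(n)$. We claim that, for all $x$ and $r$,
$$\mathbb P(R_j\le r+K\log n\mid x)\ge\mathbb P(G_j\le r)-K/\sqrt n.\tag{12}$$

Since $\Delta=0$, we have $U(p)=V$, and (3) gives $I(\lambda)\le C-2C^2(\lambda-p)^2$. Also $|\partial_\lambda\imath_\lambda|\le1/\min(\lambda,1-\lambda)$. Hence $\sqrt{U(\lambda)}$ is Lipschitz and bounded away from zero in a fixed neighbourhood of $p$.

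For $\lambda$ in this neighbourhood, Berry–Esseen approximates the distribution function of $R_j$, to within $K/\sqrt n$, by that of $N_jI(\lambda)+\sqrt{N_jU(\lambda)}\,Z$. Here $Z$ is standard normal. This variable is at most
$$N_jC+\sqrt{N_jV}Z-2C^2N_j(\lambda-p)^2+K\sqrt{N_j}\,|\lambda-p|\,|Z|\ \le\ N_jC+\sqrt{N_jV}Z+KZ^2.$$
Since $\mathbb P(Z^2>2\log n)\le1/n$, (12) follows.

Outside the neighbourhood, $I(\lambda)\le C-c$. Each of the events $R_j\le N_j(C-c/2)$ and $G_j>N_j(C-c/2)$ then has probability $1-O(1/n)$. Again (12) follows.

Lemma 2(b), (4), (8) and (12) give $F(\ell-K\log n)\le\varepsilon+K/\sqrt n$. By Lemma 2(a), $\ell\le L_\varepsilon+K\log n$. ∎

### Proof of Theorem 3(b)

Use the decomposition from the proof of Theorem 2. All sums below run over slot $j$. Put $\xi_j=\sum g_t$. In (11), let $\eta\to0$ so slowly that $1/(v\eta)=o(\sqrt n)$. With probability $1-o(1)$,
$$R_j\le N_jC-D_j/2+\xi_j+\sum e_t+o(\sqrt n).$$

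If $D_j>n^{3/4}$, then $R_j$ is smaller than an independent copy of $G'_j$ with probability $1-o(1)$. For such a slot, reset $\xi_j=0$.

Suppose instead that $D_j\le n^{3/4}$. By (10), continuity and uniqueness of $p$, we have $(\lambda_t,q_t)\to(p,p)$ in probability when $t$ is uniform in the slot. The functions $U$ and $V$ are bounded and continuous, so
$$\sum\mathbb Ee_t^2=\sum\mathbb E\,U(\lambda_t,q_t)=N_jU+o(n),\qquad \sum\mathbb Eg_t^2=N_j(V-U)+o(n).$$

Lemma 6(b) gives $\operatorname{Var}\xi_j\le N_j(V-U)+o(n)$. If necessary, scale $\xi_j$ down so that its variance is at most $N_j(V-U)$. This changes it by $o(\sqrt n)$ in $L^2$.

By Lemma 6(a), $\sum\mathbb E[e_t^2\mid x]$ has variance $O(n/v)=o(n^2)$. So it equals $N_jU+o(n)$ with probability $1-o(1)$. By Markov's inequality, $\sum\mathbb E[|e_t|^3\mid x]\le n^{5/4}$ with probability $1-o(1)$.

Condition on $x$, which fixes $\xi$. Berry–Esseen and Lemma 2(b) allow us to replace each $N_jC+\sum e_t$ by an independent $G'_j$. Then (8) gives
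$$\mathbb P\big(\Psi(G'+\xi)\le\ell-o(\sqrt n)\big)\le\varepsilon+o(1).$$
Hence $\ell\le\bar L_{\varepsilon'}+o(\sqrt n)$.

If $\Delta=0$, then $\bar L_{\varepsilon'}=L_{\varepsilon'}$. Let $\varepsilon'\downarrow\varepsilon$ and use Lemma 2(a) and Theorem 1.

Finally, put $K_3=\sqrt{2V}$. For every admissible $\xi$, Chebyshev's inequality gives $\max_j\xi_j\le K_3\sqrt n$ with probability at least $1/2$. Independently, all $G'_j\le N_jC-(K_3+2)\sqrt n$ with probability at least $2\varepsilon_0$, where $\varepsilon_0>0$ does not depend on $n$ or $\varepsilon$. By (4), $\bar L_{\varepsilon_0}\le C\rho-\sqrt n$. With Theorem 1, this proves the last assertion for $\varepsilon<\varepsilon_0$. ∎

## 6. Deterministic queries

### Proof of Theorem 5(a)

The converse follows from Theorem 3(a). For achievability, use the construction of Theorem 1 with $p=1/2$ and no volume adjustment. By symmetry of the channel, the law of $S$ given the labels does not depend on them. So (7) holds for every labelling and every true path.

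Call a labelling *separating* if, in every slot, any two segments without four consecutive meetings receive different labels at $\sqrt n$ or more times. By Lemma 3(a), there are two kinds of pairs to check in slot $j$:

- At most $n^KM^{4d}$ pairs meet at most once. Each fails with probability at most $2^{-N_j}e^{o(n)}$.
- At most $n^KM^{2d}$ pairs meet at least twice. Each one without four consecutive meetings fails with probability at most $2^{-N_j/4}e^{o(n)}$.

We have $d\log M\le N_j/12+o(n)$ and $1/6<(\log2)/4$. Thus a random labelling is separating with probability $1-o(1)$.

Fix $w^0$. Let $f_w=\mathbb P(\mathcal E,\ w\text{ wins}\mid\omega)$ if the labels on $w$ and $w^0$ differ at $\sqrt n$ or more times, and let $f_w=0$ otherwise. This depends only on the labels on these two paths. We claim that, for any $i<n$ and any paths $w^1,\dots,w^i$,
$$\sum_w\mathbb E\big[f_w\mid\text{labels on }w^0,\dots,w^i\big]\le K/n.\tag{13}$$

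To see this, redefine $J(w)$ as the set of slots containing at most one time at which $w$ meets any of $w^0,\dots,w^i$. There are at most $n^2$ exposed pairs of a query time and a cell. So (5) still holds, with a larger $K$.

For $J(w)\ne\emptyset$, the three estimates following (6) hold conditionally on the exposed labels. These paths contribute at most $1/n$ once $K_1$ is large enough. For the at most $n^K$ paths with $J(w)=\emptyset$, the Bhattacharyya bound gives $f_w\le\beta^{\sqrt n}$. This proves (13).

Expanding the power and applying (13) repeatedly gives $\mathbb E(\sum_wf_w)^n\le(K/n)^n$. Hence
$$\mathbb P\Big(\sum_wf_w>n^{-1/2}\Big)\le(K/\sqrt n)^n.$$
There are only $e^{O(n)}$ choices of $w^0$. So some separating labelling has $\sum_wf_w\le n^{-1/2}$ for all of them. For this labelling, every trajectory has error probability at most $\mathbb P(\mathcal E^c)+n^{-1/2}\le\varepsilon$. ∎

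### Proof of Theorem 5(b)

Use the uniform prior and $Q_1^x=\prod_tQ_{q_t,q_t}$. Let $\mu(x)\ge0$ and $s(x)^2$ be the conditional mean and variance of $R_1$. Fix $\theta>\Phi^{-1}(\varepsilon)>0$. Jensen's inequality gives
$$\mathbb E(\mu+\theta s)\le\sum_tI(q_t,q_t)+\theta\Big(\sum_tU(q_t,q_t)\Big)^{1/2}\le r,$$
where $r=nC+\theta\sqrt{nU}+o(\sqrt n)$. For the last step, either $\sum_t I(q_t,q_t)\le nC-n^{3/4}$, or all but $o(n)$ of the $q_t$ are $p+o(1)$.

By Markov's inequality, the trajectories with $\mu+\theta s\le r+1$ have prior probability at least $1/(r+1)$. For each of them,
$$\mathbb P(R_1\le r+n^{1/3}\mid x)\ge\Phi(\theta)-o(1).$$
If $s\ge n^{1/4}$, this follows from Berry–Esseen, since the summands are bounded. Otherwise it follows from Chebyshev's inequality.

Almost every trajectory has error probability at most $\varepsilon<\Phi(\theta)$. Therefore $\mathbb P(\text{success},\ R_1\le r+n^{1/3})>n^{-2}$ for large $n$. Since $\Psi(R)=R_1/2$, Lemma 5 gives $2\ell\le r+n^{1/3}+K\log n$. Let $\theta\downarrow\Phi^{-1}(\varepsilon)$. ∎

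## 7. What remains open

When $\Delta\neq0$ and the speed is fixed, we bound the coefficient of $\sqrt n$ on both sides but do not determine it. Taking independent Gaussian $\xi_j$ of maximal variance in Theorem 3(b) gives exactly $L_\varepsilon$. The remaining question is whether good queries can make these fluctuations non-Gaussian. The value of $L^{\det}$ outside the range of Theorem 5(a) is also not determined here.

## References

1. L. Zhou and A. O. Hero, "Resolution limits of non-adaptive 20 questions search for a moving target," *IEEE Trans. Inf. Theory*, 2023. arXiv:2206.08884.
2. Y. Kaspi, O. Shayevitz and T. Javidi, "Searching with measurement dependent noise," *IEEE Trans. Inf. Theory* 64(4), 2690–2705, 2018. arXiv:1611.08959.
3. Y. Kaspi, O. Shayevitz and T. Javidi, conference version of [2], *IEEE Information Theory Workshop*, 2014. arXiv:1408.4073.
4. C. Sun, L. Zhou, J. Wang, W. Yuan, C. Jiang and A. Hero, "Resolution limits of non-adaptive 20 questions estimation for tracking multiple moving targets," arXiv:2507.02274, 2025.
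5. L. Zhou and A. O. Hero, "Twenty questions with random error," *Found. Trends Commun. Inf. Theory* 22(4), 394–604, 2025.
6. Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory* 56(5), 2307–2359, 2010.
7. M. Hayashi, "Information spectrum approach to second-order coding rate in channel coding," *IEEE Trans. Inf. Theory* 55(11), 4947–4966, 2009.
8. A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)* 34, 335–343, 1973.
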